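\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\Qb{\overline{\mathbf Q}}
\def\Wh{{\mathcal W}}
\def\Vm{{\mathbb V}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Gaussian integrals and Eisenstein series on orthogonal groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

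\begin{abstract} Pollack proved that the absolutely convergent degenerate Eisenstein series of even weight on $\mathrm{SO}(3,n+1)$ have algebraic Fourier coefficients when $4$ divides $n+2$. The heart of his proof is an archimedean Fourier transform, which he verifies using integrals of products of Bessel functions and identities between hypergeometric functions. We compute this transform directly, from a Gaussian integral and the inverse Laplace transform of a power. The substitution that makes this possible also handles the finite places. The outcome is a short and self-contained proof of the algebraicity theorem, with no congruence condition on $n$.
\end{abstract}
\maketitle

\section{Introduction} The work of Gross-Wallach \cite{GW} and Gan-Gross-Savin \cite{GGS} showed that the quaternionic exceptional groups carry automorphic forms that behave much like holomorphic modular forms. In \cite{Pol}, Pollack built a parallel theory on the groups $\SO(3,n+1)$. His main theorem is that the absolutely convergent Eisenstein series of this theory have algebraic Fourier coefficients, and it rests on the evaluation of one archimedean integral. In this paper we
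\begin{enumerate}
\item evaluate that integral by completing a square;
\item deduce the algebraicity theorem from first principles, for even and odd $n$ alike.
\end{enumerate}

To state the results, let $(V',q)$ be a rational quadratic space of signature $(2,n)$, $n\geq 2$. We assume that $V'$ is isotropic over $\Q$, which is automatic for $n \geq 3$. Let $V=\Q e\oplus V'\oplus \Q f$ be the sum of $V'$ and a hyperbolic plane, and let $P=MN$ be the stabilizer of $\Q e$ in $G=\SO(V)$. We write $(t,m)\in\GL_1\times\SO(V')$ for the elements of $M$, and $n(x)$, $x\in V'$, for those of $N$. The maximal compact subgroup $K$ of $G(\R)$ acts through $O(3)$ on the space $\Vm_\ell$ of forms of degree $2\ell$ in two variables $X,Y$. For even $\ell\geq 2$, let $f_\ell:G(\R)\to\Vm_\ell$ be the section
\[f_\ell(n(x)(t,m)k)=|t|^{\ell+1}\,k^{-1}\cdot X^\ell Y^\ell .\]
When $\ell>n+1$, each Schwartz-Bruhat function $\Phi$ on $V(\A_f)$ gives an Eisenstein series
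\begin{equation}\label{eqn:Edef} E_\ell(g,\Phi)=\sum_{\gamma\in P(\Q)\backslash G(\Q)} f_\ell(\gamma g_\infty)\int_{\A_f^\times}|t|^{\ell+1}\Phi(t(\gamma g_f)^{-1}e)\,d^\times t.\end{equation}
Up to a rational factor, this is the series $E_\ell(g,\Phi,s=\ell+1)$ of \cite{Pol}. Its Fourier expansion is written in terms of Pollack's generalized Whittaker functions $\Wh_{2\pi\eta}$, which we recall in Definition \ref{def:W}.

\begin{theorem}\label{thm:main} Let $\ell>n+1$ be even and let $\Phi$ take values in $\Qb$. Then $\varphi=\pi^{-\ell}E_\ell(\cdot,\Phi)$ is a modular form of weight $\ell$ with algebraic Fourier coefficients. That is,
\begin{align*}\varphi(g)&=\varphi_0(g)+\sum_{0\neq\eta\in V'(\Q),\ q(\eta)\geq 0}a_\eta(g_f)\,\Wh_{2\pi\eta}(g_\infty),\\
\varphi_0(g_f\cdot(t,m))&=|t|^{\ell+1}\beta(g_f)X^\ell Y^\ell+|t|\left(\phi(g_f,m)X^{2\ell}+\phi(g_f,m\epsilon)Y^{2\ell}\right),\end{align*}
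where $\varphi_0$ is the constant term along $N$, $(t,m)\in M(\R)$, $\epsilon$ is a fixed element of $K\cap M$, and
\begin{enumerate}
\item the $a_\eta$ are locally constant functions $G(\A_f)\to\Qb$;
\item each $\phi(g_f,\cdot)$ corresponds to a holomorphic modular form of weight $\ell$ on $\SO(V')$ whose Fourier coefficients lie in $\Qb$;
\item $\beta$ is a locally constant function $G(\A_f)\to\Qb\cdot\zeta(\ell+1)/(2\pi)^\ell$.
\end{enumerate}
\end{theorem}

When $4$ divides $n+2$, this is Theorem 1.0.2 of \cite{Pol}, restated there as Theorem 4.5.10. The archimedean input is the following result, which is \cite[Theorem 4.5.9]{Pol} with the constant written out. Here $w\in G(\R)$ is any element with $wf=e$.

\begin{theorem}\label{thm:arch} Let $\ell>n$ be even, $\omega\in V'(\R)$ and $g\in G(\R)$. If $q(\omega)>0$, then
\[\int_{V'(\R)}f_\ell(wn(x)g)e^{-2\pi i(\omega,x)}\,dx=\frac{2\,\ell!\,(2\pi)^{2\ell+1-n/2}}{\Gamma(\ell+1-n/2)}\,q(\omega)^{\ell-n/2}\,\Wh_{2\pi\omega}(g).\]
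If $q(\omega)\leq 0$, the integral is $0$.
\end{theorem}

The proof in \cite{Pol}, which draws on \cite{KO,KM}, takes the right-hand side as given and computes its inverse transform one component at a time. An integral of three Bessel functions is expressed through Appell's function $F_4$, this is reduced to a ${}_2F_1$ near the origin, the components are recombined by a hypergeometric summation, and the result is continued analytically. The later work known to us relies on the same method. Miyazaki-Saito \cite[section 7]{MS} extend it to orthogonal groups of other signatures, and Kim-Shan \cite{KS} adapt it to $\mathrm{U}(2,n)$. Kim-Yamauchi \cite{KY1,KY2} build on Pollack's formula to make the coefficients explicit, and to bound their denominators, for the spherical series on groups that split at every finite place. Their results include some odd $n$.

Our proof goes in the forward direction and treats all components at once. We write $f_\ell$ as an integral of derivatives of Gaussians, and apply Fourier inversion in the $e$-coordinate. The integral over $V'(\R)$ is then Gaussian. Of the two integrals that remain, one gives the power of $q(\omega)$ and the vanishing for $q(\omega)\leq 0$, and the other is the definition of the $K$-Bessel function. The rest of the argument also becomes shorter.
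\begin{enumerate}
\item The case $\omega=0$ of Theorem \ref{thm:arch} replaces the intertwining operator computations of \cite[section 4.1]{Pol}.
\item At a finite place, the same Fourier inversion produces a phase with no critical point. This one observation covers good and bad primes, and replaces an appeal to Karel's theorem \cite{Kar}.
\item The holomorphic series in the constant term is covered by the same unfolding and the same finite computation, so its algebraicity need not be quoted from \cite{Shu}.
\end{enumerate}
We use no result of \cite{Pol}, not even the multiplicity one theorem for the $\Wh_\eta$. The arithmetic inputs are the quadratic Gauss sum and the classical values of Dirichlet $L$-functions. We do not revisit Pollack's applications to $E_8$ and to minimal modular forms, but Corollary \ref{cor:inverse} recovers the archimedean identity in the larger range of weights used in the application to $E_8$.

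The ingredients are not new. Fourier transformation in an isotropic coordinate is the passage to the mixed model of the Weil representation for $\SL_2\times O(V)$, and it underlies Borcherds' computation of the Fourier expansion of theta lifts \cite{Bor}. That computation is applied to lifts of cusp forms in \cite{MS}, and Kiefer \cite{Kie} realizes Eisenstein series on $O(2,n)$ as such lifts. The theta correspondence suggested our substitution, although no theta function appears below. The expression of spherical harmonics as derivatives of a radial function is Maxwell's \cite[Chapter VII]{CH}. Functions like our $H$, and integrals like that of Lemma \ref{lem:line}, arise for theta lifts of Poincar\'e series; see \cite{PolG2,MS,HMY}. The unfolding and the Gauss sum computation are classical; compare \cite{Shu} and \cite[sections 4.3, 4.4]{Pol}.

\section{Notation}\label{sec:notation} This section fixes coordinates and measures. For a non-degenerate rational quadratic space $(U,q)$, put $(x,y)=q(x+y)-q(x)-q(y)$, and let $\widetilde U=\Q e\oplus U\oplus\Q f$ with $q(\alpha e+y+\beta f)=\alpha\beta+q(y)$. For $x\in U$, the element $n(x)\in\SO(\widetilde U)$ fixes $e$, sends $y\in U$ to $y+(x,y)e$, and sends $f$ to $f-x-q(x)e$. We set
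\[x^\sharp=n(-x)f=f+x-q(x)e.\]
Thus $V=\widetilde{V'}$. Likewise $V'=\widetilde{V''}=\Q e'\oplus V''\oplus\Q f'$ with $V''$ of signature $(1,n-1)$. The element $(t,m)\in M$ acts by $t$, $m$, $t^{-1}$ on $e$, $V'$, $f$.

Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$. Additive Haar measures are self-dual for $\psi$ and the bilinear form. So $U(\Q)\backslash U(\A)$ has volume one, $U(\R)$ has Lebesgue measure in orthonormal coordinates, and lattices in $U(\Q_p)$ have volume in $p^{\Z/2}$. The group $\widehat\Z^\times$ has volume one. Let $\cS(\widetilde U)$ be the space of $\Qb$-valued Schwartz-Bruhat functions on $\widetilde U(\A_f)$ that are invariant under scaling by $\widehat\Z^\times$. For $\Phi\in\cS(\widetilde U)$, the partial Fourier transform
\[\widehat\Phi(t,y,u)=\int_{\A_f}\Phi(be+y+tf)\psi(ub)\,db\]
is again a $\Qb$-valued Schwartz-Bruhat function.

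Fix an orthogonal decomposition $V'(\R)=V_2\oplus V_n$ into positive and negative definite parts. Write $x=x_++x_-$ accordingly, with Euclidean norms such that $2q(x)=|x_+|^2-|x_-|^2$. Let $v_1,v_2$ be an orthonormal basis of $V_2$, and put $v_3=(e+f)/\sqrt2$, $V_3=V_2\oplus\R v_3$ and $V_{n+1}=V_3^\perp$. The group $K$ is the stabilizer of $V_3$, and $\epsilon\in K\cap\SO(V')(\R)$ is an element that fixes $v_1$ and negates $v_2$. We denote the point $z_1v_1+z_2v_2+bv_3$ of $V_3$ by $(z,b)$, where $z=z_1+iz_2$. Let $\xi:V(\R)\to V_3$ be $\sqrt2$ times the orthogonal projection:
\[\xi(\alpha e+x+\beta f)=(z(x),\alpha+\beta),\qquad z(x)=\sqrt2\,(x,v_1+iv_2).\]

Following \cite{Pol}, we identify $V_3\otimes\C$ with $\Vm_1$ by $iv_1-v_2=X^2$, $v_3=XY$, $iv_1+v_2=Y^2$. Vectors of $V_3$ can then be multiplied in $\C[X,Y]$. This makes $\Vm_\ell$ a quotient of $\mathrm{Sym}^\ell(V_3\otimes\C)$, and so defines the action of $O(3)$. In $\C[X,Y]$ one has $v_1^2+v_2^2+v_3^2=0$. Hence the derivation $\nabla=v_1\partial_1+v_2\partial_2+v_3\partial_3$ kills the identity function $\xi$ of $V_3$, and for any smooth function $\theta$ of one variable we get Maxwell's formula
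\begin{equation}\label{eqn:Maxwell}\nabla^\ell\,\theta(|\xi|^2)=(2\xi)^\ell\,\theta^{(\ell)}(|\xi|^2).\end{equation}

Finally, for $\kappa>0$ put $\rho_\kappa(c)=(2\pi)^\kappa c^{\kappa-1}/\Gamma(\kappa)$ if $c>0$, and $\rho_\kappa(c)=0$ if $c\leq 0$. Then
\begin{align}\label{eqn:Laplace}\int_\R(\sigma+i\tau)^{-\kappa}e^{2\pi c(\sigma+i\tau)}\,d\tau&=\rho_\kappa(c)\qquad(\sigma>0,\ \kappa>1),\\
\label{eqn:beta}\int_{\R^j}\rho_\kappa(c-|y|^2/2)\,dy&=\rho_{\kappa+j/2}(c).\end{align}
The first formula is Fourier inversion for the Gamma integral, and the second is the Beta integral in polar coordinates. Complex powers are always principal values.

\section{Modular forms and Eisenstein series}\label{sec:MF} In this section we recall the definitions, write $E_\ell$ as a sum over isotropic vectors, and unfold its Fourier coefficients.

\subsection{Definition of modular forms} Let $\varphi:G(\Q)\backslash G(\A)\to\Vm_\ell$ be smooth and of moderate growth, with $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K$. Its right derivative along $\mathfrak p=V_3\wedge V_{n+1}$ takes values in
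\[\Vm_\ell\otimes\mathfrak p^\vee=(\Vm_\ell\otimes V_3)\boxtimes V_{n+1}=(\Vm_{\ell+1}\oplus\Vm_\ell\oplus\Vm_{\ell-1})\boxtimes V_{n+1}.\]
One calls $\varphi$ a \emph{modular form of weight $\ell$} if this derivative lies in $\Vm_{\ell+1}\boxtimes V_{n+1}$. This is the condition $D_\ell\varphi=0$ of \cite{Pol}. From now on $\ell\geq 2$ is even.

\begin{definition}\label{def:W} Let $K_\nu(y)=\frac12\int_0^\infty r^\nu e^{-y(r+1/r)/2}\,\frac{dr}{r}$ be the $K$-Bessel function. For $z\in\C^\times$ put
\[\cK_\nu(z)=\left(-\frac{|z|}{z}\right)^\nu K_\nu(2\pi|z|),\qquad \cK(z)=\sum_{\nu=-\ell}^{\ell}\cK_\nu(z)\frac{X^{\ell+\nu}Y^{\ell-\nu}}{(\ell+\nu)!\,(\ell-\nu)!}.\]
For $0\neq\eta\in V'(\R)$ with $q(\eta)\geq0$, put
\[\Wh_{2\pi\eta}(n(x)(t,m)k)=e^{2\pi i(\eta,x)}\,|t|^{\ell+1}\,k^{-1}\cdot\cK(z(tm^{-1}\eta)).\]
\end{definition}

Here $z(tm^{-1}\eta)\neq0$ because $V_n$ is negative definite. This is the function of \cite[Definition 3.2.2]{Pol}, where $-2\pi z(tm^{-1}\eta)$ is called $u_{2\pi\eta}(t,m)$. That it is well defined on $G(\R)$ will also follow from Lemma \ref{lem:line}.

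We also recall the tube domain of $\SO(V')$. It consists of the $Z\in V''(\C)$ with $q(\im Z)>0$, or equivalently those $Z$ for which the real and imaginary parts of $n(Z)f'$ span a positive plane. No nonzero real isotropic vector of $V'$ is orthogonal to such a plane. So for $m\in\SO(V')(\R)$ we may write
\begin{equation}\label{eqn:tube} m(v_1+iv_2)=j(m)\,n(Z_m)f'\end{equation}
with $j(m)\in\C^\times$ and $Z_m$ in the tube domain. A holomorphic modular form $\cF$ of weight $\ell$ corresponds to the function $m\mapsto j(m)^{-\ell}\cF(Z_m)$.

\subsection{Sums over isotropic vectors}\label{subsec:unfold} The computation of this subsection will be used for both $V$ and $V'$. Let $U$ have dimension $d\geq2$, let $s>d$ be an integer, and let $\Phi\in\cS(\widetilde U)$. Let $F$ be a smooth, possibly vector-valued, function on the nonzero isotropic vectors of $\widetilde U(\R)$, with $F(rv)=|r|^{-s}F(v)$ for $r\in\R^\times$. For $x\in U(\A)$ set
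\[\cE(x)=\frac12\sum_{0\neq v\in\widetilde U(\Q),\ q(v)=0}\Phi(n(-x_f)v)\,F(n(-x_\infty)v).\]

A lattice contains $O(T^{d+\varepsilon})$ isotropic vectors $\alpha e+y+\beta f$ of size at most $T$. Indeed, each of the $O(T^d)$ vectors $y$ with $q(y)\neq0$ allows $O(T^\varepsilon)$ solutions of $\alpha\beta=-q(y)$, and each of the $O(T^{d-1})$ vectors with $q(y)=0$ allows $O(T)$. So the series and its derivatives converge absolutely and locally uniformly. Thus $\cE$ is a smooth function on $U(\Q)\backslash U(\A)$, and is the sum of its Fourier series $\sum_{\eta\in U(\Q)}\cE_\eta\,\psi((\eta,x))$. Define
\begin{gather*}A(y,r)=\int_\R F(y+be)e^{2\pi irb}\,db,\qquad B(\eta)=\int_{U(\R)}F(x^\sharp)e^{-2\pi i(\eta,x)}\,dx,\\
J(\eta)=\int_{\A_f^\times}\int_{U(\A_f)}|t|^s\,\Phi(tx^\sharp)\psi(-(\eta,x))\,dx\,d^\times t,\end{gather*}
where $y\in U$ is nonzero and isotropic.

\begin{lemma}\label{lem:unfold} These integrals converge absolutely. There are algebraic numbers $c(\eta)$, depending only on $\Phi$, $s$ and $\eta$, such that
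\[\cE_\eta=J(\eta)B(\eta)+\begin{cases}0&\text{if }q(\eta)\neq0,\\ c(\eta)A(\eta,1)&\text{if }q(\eta)=0,\ \eta\neq0,\\ c(0)\zeta(s)F(e)+\frac12\sum_y\widehat\Phi(0,y,0)A(y,0)&\text{if }\eta=0.\end{cases}\]
The last sum is over the nonzero isotropic $y\in U(\Q)$.
\end{lemma}
\begin{proof} The convergence of $A$ and $B$ follows from the homogeneity of $F$. We sort the isotropic vectors $v$ into three types.

First take $v=ty^\sharp$ with $t\in\Q^\times$ and $y\in U(\Q)$. Since $n(-x)y^\sharp=(x+y)^\sharp$ and $\A_f^\times=\Q_{>0}\times\widehat\Z^\times$, their contribution to $\cE_\eta$ unfolds to $J(\eta)B(\eta)$. The same unfolding with $|\Phi|$, a positive $F$ and $\eta=0$ shows that $J$ converges absolutely.

Next take $v=y+be$ with $b\in\Q$, for a fixed isotropic $y\neq0$. Since $n(-x)v=y+(b-(x,y))e$, the sum over $b$ is a function of $(x,y)\in\Q\backslash\A$. It therefore contributes only to the $\eta=ry$ with $r\in\Q$, and its contribution unfolds to $\frac12\widehat\Phi(0,y,r)A(y,r)$. For $r\neq0$ we have $A(\eta/r,r)=|r|^{s-1}A(\eta,1)$. This gives the second case, with
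\[c(\eta)=\frac12\sum_{r\in\Q^\times}|r|^{s-1}\widehat\Phi(0,\eta/r,r).\]
The sum is finite, because both $r$ and $\eta/r$ have bounded denominators.

Finally, the vectors $v=re$ contribute the constant $F(e)\sum_{r\in\Q_{>0}}r^{-s}\Phi(re)$. The function $r\mapsto\Phi(re)$ is a finite $\Qb$-linear combination of characteristic functions of sets $a\widehat\Z$ with $a\in\Q_{>0}$. So this sum lies in $\Qb\cdot\zeta(s)$.
\end{proof}

\subsection{The Eisenstein series} Put
\[h(\xi)=\frac{\xi^\ell}{|\xi|^{2\ell+1}}\in\Vm_\ell\quad(0\neq\xi\in V_3),\qquad H(v)=h(\xi(v))\quad(v\neq0,\ q(v)\geq0).\]
Then $H$ is even, $K$-equivariant and homogeneous of degree $-\ell-1$, and $H(e)=X^\ell Y^\ell$. Hence $f_\ell(g)=H(g^{-1}e)$, and $f_\ell(wn(x)g)=H(g^{-1}x^\sharp)$.

Suppose $\ell>n+1$ and $\Phi$ is $\Qb$-valued. Averaging $\Phi$ over $\widehat\Z^\times$ does not change \eqref{eqn:Edef}, so we may assume $\Phi\in\cS(V)$. By Witt's theorem $\gamma\mapsto\Q\gamma^{-1}e$ identifies $P(\Q)\backslash G(\Q)$ with the set of isotropic lines. Therefore
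\begin{equation}\label{eqn:cone}E_\ell(g,\Phi)=\frac12\sum_{0\neq v\in V(\Q),\ q(v)=0}\Phi(g_f^{-1}v)H(g_\infty^{-1}v).\end{equation}

\begin{lemma}\label{lem:modular} For $\ell>n+1$, the series $E_\ell(\cdot,\Phi)$ is a modular form of weight $\ell$.\end{lemma}
\begin{proof} By the count in subsection \ref{subsec:unfold}, the series \eqref{eqn:cone} has moderate growth and can be differentiated termwise. For $u\in V_{n+1}$, the derivative of $g\mapsto H(g^{-1}v)$ along $v_j\wedge u$ is a fixed constant times $(u,g^{-1}v)\,(\partial_jh)(\xi(g^{-1}v))$. So we must show that $\sum_j\partial_jh\otimes v_j$ lies in $\Vm_{\ell+1}\subseteq\Vm_\ell\otimes V_3$. By \eqref{eqn:Maxwell}, $h$ is a multiple of $\nabla^\ell|\xi|^{-1}$. Thus $\sum_j\partial_jh\otimes v_j$ is an $O(3)$-equivariant image of the tensor of $(\ell+1)$-st derivatives of the harmonic function $|\xi|^{-1}$. That tensor is symmetric and traceless, and such tensors form the irreducible representation $\Vm_{\ell+1}$.
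\end{proof}

\section{The Fourier expansion of the Eisenstein series}\label{sec:FE} We now evaluate the terms of Lemma \ref{lem:unfold}. The integrals $A$, $B$ and $J$ are treated in subsections \ref{subsec:rk1}, \ref{subsec:arch} and \ref{subsec:fte}, and the holomorphic part of the constant term in subsection \ref{subsec:CT}. The first two subsections concern only real points, and are valid for all $n\geq1$. We put
\[\kappa=\ell+1-\frac n2,\qquad C_\ell=2\,\ell!\,(2\pi)^\ell,\qquad\gamma_\ell=\frac{\Gamma(\ell+1/2)}{\pi^{\ell+1/2}}=\frac{(2\ell)!}{(4\pi)^\ell\,\ell!}.\]

\subsection{Rank one Fourier coefficients}\label{subsec:rk1} Both $h$ and $\cK$ are integrals of derivatives of Gaussians. For $h$, the Gamma integral and \eqref{eqn:Maxwell} give
\begin{equation}\label{eqn:hGauss}\gamma_\ell\,h(\xi)=\int_0^\infty h_t(\xi)\,\frac{dt}{\sqrt t},\qquad h_t(\xi)=t^\ell\xi^\ell e^{-\pi t|\xi|^2}=\left(-\frac{\nabla}{2\pi}\right)^\ell e^{-\pi t|\xi|^2}.\end{equation}
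For $\cK$, set $\cG_R(z)=\cG_R(z_1,z_2)=\exp\left(-\pi R-\pi(z_1^2+z_2^2)/R\right)$ and
\[\cD=v_3+\frac{i}{2\pi}(v_1\partial_1+v_2\partial_2)=XY+\frac1{2\pi}\left(X^2\partial_z+Y^2\partial_{\bar z}\right).\]

\begin{lemma}\label{lem:K} For $z\neq0$, one has $\int_0^\infty\cD^\ell\cG_R(z)\,\frac{dR}{R}=\gamma_\ell C_\ell\,\cK(z)$.\end{lemma}
\begin{proof} Putting $r=|z|/R$ in the definition of $K_\nu$ gives $\cK_\nu(z)=\frac12\int_0^\infty(-\bar z/R)^\nu\,\cG_R(z)\,\frac{dR}R$. Hence $\partial_z\cK_\nu=\pi\cK_{\nu+1}$. Since $\overline{\cK_\nu}=\cK_{-\nu}$, also $\partial_{\bar z}\cK_\nu=\pi\cK_{\nu-1}$. Therefore
\[2\cD\cK_\nu=X^2\cK_{\nu+1}+2XY\cK_\nu+Y^2\cK_{\nu-1},\]
and the binomial theorem gives $(2\cD)^\ell\cK_0=(2\ell)!\,\cK$. The integral in the lemma is $2\cD^\ell\cK_0$, and $\gamma_\ell C_\ell=2^{1-\ell}(2\ell)!$.
\end{proof}

\begin{lemma}\label{lem:line} For $0\neq\eta\in V'(\R)$ with $q(\eta)\geq0$ and $g\in G(\R)$,
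\begin{equation}\label{eqn:A1}\int_\R H(g^{-1}(\eta+be))e^{2\pi ib}\,db=i^\ell C_\ell\,\Wh_{2\pi\eta}(g).\end{equation}
Moreover, with $c_\ell=(2i)^\ell\ell!(\ell-1)!/(2\ell)!$ and $z\neq0$,
\begin{equation}\label{eqn:A0}\int_\R h(z,b)\,db=c_\ell\left(z^{-\ell}X^{2\ell}+\bar z^{-\ell}Y^{2\ell}\right).\end{equation}
\end{lemma}
\begin{proof} Integration against $e^{2\pi ib}$ turns $\partial_3$ into $-2\pi i$, and so turns $-\nabla/2\pi$ into $i\cD$. Thus $\int_\R h_t(z,b)e^{2\pi ib}\,db=t^{-1/2}(i\cD)^\ell\cG_{1/t}(z)$. By \eqref{eqn:hGauss} and Lemma \ref{lem:K}, the formula
\begin{equation}\label{eqn:Ar}\int_\R h(z,b)e^{2\pi irb}\,db=i^\ell C_\ell\,r^\ell\,\cK(rz)\end{equation}
holds for $r=1$. By homogeneity it holds for all $r\in\R^\times$. If $g=n(x)(t,m)k$, then
\[H(g^{-1}(\eta+be))=k^{-1}h\left(z(m^{-1}\eta),\,t^{-1}(b-(\eta,x))\right),\]
so \eqref{eqn:A1} follows from \eqref{eqn:Ar} with $r=t$. For \eqref{eqn:A0}, let $r\to0$ in \eqref{eqn:Ar}. As $y\to0$ we have $K_0(y)\sim-\log y$ and $K_{\pm\nu}(y)\sim\frac12(\nu-1)!(2/y)^\nu$ for $\nu\geq1$. So only the terms $\nu=\pm\ell$ survive, and they have the stated limits.
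\end{proof}

\subsection{Rank two Fourier coefficients: archimedean part}\label{subsec:arch} In the present notation, Theorem \ref{thm:arch} asserts that for $\ell>n$
\begin{equation}\label{eqn:B}B(\omega,g):=\int_{V'(\R)}H(g^{-1}x^\sharp)e^{-2\pi i(\omega,x)}\,dx=C_\ell\,\rho_\kappa(q(\omega))\,\Wh_{2\pi\omega}(g),\end{equation}
where the right side means $0$ if $q(\omega)\leq0$.

\begin{proof}[Proof of Theorem \ref{thm:arch}] We have $\xi(x^\sharp)=\sqrt2\,x_++(1-q(x))v_3$, and so
\[|\xi(x^\sharp)|^2=\left(1+\tfrac12(|x_+|+|x_-|)^2\right)\left(1+\tfrac12(|x_+|-|x_-|)^2\right).\]
In polar coordinates on $V_2$ and $V_n$, the density is at most a constant times $(|x_+|+|x_-|)^n$. Hence the integral converges absolutely for $\ell>n$. Both sides of \eqref{eqn:B} transform in the same way under $N(\R)$ and $K$. Substituting $tmx$ for $x$ gives $B(\omega,(t,m))=|t|^{n+1-\ell}B(tm^{-1}\omega,1)$, and the right side of \eqref{eqn:B} obeys the same rule. So we may take $g=1$. By continuity we may also take $\omega\neq0$. Write $z=z_1+iz_2=z(\omega)$.

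Fix $t>0$. We first transform a translated Gaussian. For $a=a'+a_3v_3\in V_3$ with $a'=a_1v_1+a_2v_2$,
\[|\xi(x^\sharp)-a|^2=(q(x)+a_3)^2+1-2a_3+|a'|^2-2\sqrt2\,(a',x_+)+|x_+|^2+|x_-|^2.\]
Only the first term has degree more than two in $x$. We remove it with the formula $t^{-1/2}e^{-\pi tc^2}=\int_\R e^{-\pi tu^2+2\pi ituc}\,du$, taking $c=q(x)+a_3$. Put
\[\lambda=t(1+iu),\qquad R=t(1+u^2),\qquad\text{so that}\qquad\lambda+\bar\lambda=2t,\qquad\lambda\bar\lambda=tR.\]
Then
\[t^{-1/2}e^{-\pi t|\xi(x^\sharp)-a|^2}=\int_\R e^{-\pi(R-2\lambda a_3+t|a'|^2)}\;e^{-\pi\bar\lambda|x_+|^2+2\sqrt2\,\pi t(a',x_+)}\;e^{-\pi\lambda|x_-|^2}\,du.\]
The last two factors are Gaussians on $V_2$ and $V_n$. Their integrals against $e^{-2\pi i(\omega,x)}$ are
\[\bar\lambda^{-1}\exp\Big(-\pi\sum_{j=1,2}\frac{(z_j+2ita_j)^2}{2\bar\lambda}\Big)\qquad\text{and}\qquad\lambda^{-n/2}\exp\Big(-\frac{\pi|\omega_-|^2}{\lambda}\Big).\]
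Comparing the coefficients of $z_j^2$, $z_ja_j$ and $a_j^2$, one finds
\[ta_j^2+\frac{(z_j+2ita_j)^2}{2\bar\lambda}=\frac{(z_j+i\lambda a_j)^2}{R}-\frac{z_j^2}{2\lambda}.\]
Since $|z|^2/2-|\omega_-|^2=2q(\omega)$, we obtain
\begin{equation}\label{eqn:key}t^{-1/2}\int_{V'(\R)}e^{-\pi t|\xi(x^\sharp)-a|^2}e^{-2\pi i(\omega,x)}\,dx=\int_\R\frac{e^{2\pi q(\omega)/\lambda}}{\bar\lambda\,\lambda^{n/2}}\;e^{2\pi\lambda a_3}\,\cG_R(z_1+i\lambda a_1,z_2+i\lambda a_2)\,du.\end{equation}
For fixed $t$, all these integrands and their $a$-derivatives have Gaussian decay in the variables of integration, locally uniformly in $a$. This justifies the exchange of integrals just made, and the differentiation that comes next.

On the right of \eqref{eqn:key}, the vector $a$ occurs only through $\lambda a$. Apply $(\nabla/2\pi)^\ell$ in the variable $a$, and set $a=0$. On the left, the Gaussian becomes $h_t(\xi(x^\sharp))$. On the right, each factor $\nabla/2\pi$ becomes $\lambda\cD$. Integrating over $t$ and using \eqref{eqn:hGauss},
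\[\gamma_\ell\,B(\omega,1)=\int_0^\infty\int_\R\lambda^{\kappa-1}e^{2\pi q(\omega)/\lambda}\;\cD^\ell\cG_R(z)\,\frac{du\,dt}{\bar\lambda}.\]
Now take $R$ and $\tau=-u/R$ as variables. Then $1/\lambda=R^{-1}+i\tau$ and $du\,dt/\bar\lambda=\lambda\,d\tau\,dR/R$, so
\[\gamma_\ell\,B(\omega,1)=\int_0^\infty\left(\int_\R(R^{-1}+i\tau)^{-\kappa}e^{2\pi q(\omega)(R^{-1}+i\tau)}\,d\tau\right)\cD^\ell\cG_R(z)\,\frac{dR}{R}.\]
The change of variables is legitimate: as $\kappa>1$, the integral of the absolute value is at most a constant times
\[\int_0^\infty R^{\kappa-1}(1+R^{-\ell})\,e^{-\pi R-\pi(|\omega_+|^2+|\omega_-|^2)/R}\,\frac{dR}R<\infty.\]
By \eqref{eqn:Laplace}, the inner integral equals $\rho_\kappa(q(\omega))$ for every $R$. In particular $B(\omega,1)=0$ if $q(\omega)\leq0$. If $q(\omega)>0$, then $z\neq0$, and Lemma \ref{lem:K} gives $B(\omega,1)=C_\ell\,\rho_\kappa(q(\omega))\,\cK(z)$.
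\end{proof}

The inverse form of this identity holds beyond the range of absolute convergence. It is not needed for Theorem \ref{thm:main}. We record it because, up to normalization, the case $\ell\geq n/2$ is \cite[Corollary 4.5.8]{Pol}.

\begin{corollary}\label{cor:inverse} Let $\ell\geq2$ be even and $n\geq1$, with $\kappa>0$. Then for all $x\in V'(\R)$,
\[f_\ell(wn(x))=C_\ell\int_{V'(\R)}\rho_\kappa(q(\omega))\,\Wh_{2\pi\omega}(1)\,e^{2\pi i(\omega,x)}\,d\omega.\]
\end{corollary}
\begin{proof} By \eqref{eqn:beta}, the integral of $\rho_\kappa(q(\omega))$ over $\omega_-$ is a multiple of $|\omega_+|^{2\ell}$. So the right side converges absolutely. For $n=1$, the claim follows from \eqref{eqn:B} by Fourier inversion. In general, choose a line in $V_n$ containing $x_-$, and integrate out the $n-1$ coordinates of $\omega_-$ orthogonal to it. By \eqref{eqn:beta}, this turns the claim into the claim for $n=1$.
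\end{proof}

\subsection{Rank two Fourier coefficients: finite part}\label{subsec:fte} We return to the setting of subsection \ref{subsec:unfold}, with $(U,s)$ equal to $(V',\ell+1)$ or $(V'',\ell)$, and $\ell>n+1$. Let $(d_+,d_-)$ be the signature of $U$. In both cases $s+1-d/2=\kappa$, and $s+d_+$ is odd.

We need the following classical fact \cite[Chapter VII, \S\S1--2]{Neu}. Let $\Delta\in\Q^\times$, and let $\chi_\Delta$ be the Dirichlet character attached to $\Q(\sqrt\Delta)$, which is trivial if $\Delta$ is a square. If $k\geq2$ is an integer and $\Delta$ has sign $(-1)^k$, then
\begin{equation}\label{eqn:L}L(k,\chi_\Delta)\in\Qb^\times\cdot\pi^k.\end{equation}

\begin{proposition}\label{prop:fte} For $\Phi\in\cS(\widetilde U)$ and $\eta\in U(\Q)$ with $q(\eta)>0$, the number $\rho_\kappa(q(\eta))J(\eta)$ is algebraic.\end{proposition}
\begin{proof} Put $d'=\lceil d/2\rceil$ and $k=\lfloor\kappa\rfloor=s+1-d'\geq2$. Since $\Gamma(1/2)=\sqrt\pi$, we have $\rho_\kappa(q(\eta))\in\Qb\cdot\pi^k$. So we must show that $J(\eta)\in\Qb\cdot\pi^{-k}$.

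Choose coordinates on $U$ with $q(y)=\sum\delta_iy_i^2$, and put $\delta=\prod\delta_i$. By linearity we may assume that $\Phi=\prod\Phi_p$, with each $\Phi_p$ invariant under $\Z_p^\times$ and $\Qb$-valued. Then $J(\eta)=\prod J_p$. In $J_p$, substitute $y=tx$ and apply Fourier inversion in the $e$-coordinate, as at the real place. This gives $J_p=\sum_{r\in\Z}p^{-r(s-d)}I_p(r)$, where
\[I_p(r)=\int_{U(\Q_p)\times\Q_p}\widehat\Phi_p(p^r,y,u)\,\psi_p\left(p^{-r}S(y,u)\right)dy\,du,\qquad S(y,u)=uq(y)-(\eta,y).\]
Each $I_p(r)$ is a finite sum of algebraic numbers, and $I_p(r)=0$ for $r\ll0$.

The phase $S$ has no critical point: at such a point $q(y)=0$ and $\eta=uy$, which would force $q(\eta)=0$. It follows that $I_p(r)=0$ for $r\gg0$. Indeed, for large $r$ the function $\widehat\Phi_p(p^r,\cdot,\cdot)$ does not depend on $r$, and is constant on the cosets of $\Lambda=p^{r'}\Z_p^{d+1}$, where $r'=\lfloor2r/3\rfloor$. Let $b$ be a point of its support. Since $2r'-r$ is large, Taylor's formula gives
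\[\psi_p(p^{-r}S(b+b'))=\psi_p(p^{-r}S(b))\,\psi_p(p^{-r}dS_b(b'))\qquad(b'\in\Lambda).\]
Since $r-r'$ is large and $dS$ is bounded away from $0$ on the compact support, the last factor is a nontrivial character of $\Lambda$. So every coset contributes $0$. Thus $J_p$ is algebraic for every $p$.

For almost all $p$, the numbers $2$, $\delta_i$ and $q(\eta)$ are units, $\eta$ is integral, and $\Phi_p$ is the characteristic function of $\Z_p^{d+2}$. Then $I_p(r)=0$ for $r<0$, and $I_p(0)=1$. Moreover $S$ has integral coefficients and no critical point modulo $p$. The argument above then needs only $2r'\geq r>r'$, which holds for all $r\geq2$. Hence
\[J_p=1+p^{-s-1}\sum_{y,u\bmod p}\psi_p(S(y,u)/p).\]
The terms with $u=0$ sum to $0$. For $u\neq0$ we have $S(y,u)=uq(y-\eta/u)-q(\eta)/u$. In terms of the Gauss sum $\mathfrak g=\sum_{c\bmod p}\psi_p(c^2/p)$, the sum is therefore
\[\Big(\frac\delta p\Big)\mathfrak g^d\sum_{u\neq0}\Big(\frac up\Big)^d\psi_p\Big(-\frac{q(\eta)}{up}\Big).\]
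The sum over $u$ is $-1$ for $d$ even, and $\big(\frac{-q(\eta)}p\big)\mathfrak g$ for $d$ odd. As $\mathfrak g^2=\big(\frac{-1}p\big)p$, we get
\[J_p=1-(-1)^d\chi_\Delta(p)p^{-k},\qquad\Delta=(-1)^{d'}(-q(\eta))^d\,\delta.\]
So $J(\eta)$ is an algebraic multiple of $1/L(k,\chi_\Delta)$ if $d$ is even, and of $L(k,\chi_\Delta)/\zeta(2k)$ if $d$ is odd. The sign of $\Delta$ is $(-1)^{d'+d+d_-}=(-1)^{d'+d_+}=(-1)^k$. Now \eqref{eqn:L} gives $J(\eta)\in\Qb\cdot\pi^{-k}$ in both cases.
\end{proof}

\subsection{Constant term}\label{subsec:CT} For $\ell>n+1$, $\Phi'\in\cS(V')$ and $Z$ in the tube domain, put
\[\cF(Z,\Phi')=\frac12\sum_{0\neq y\in V'(\Q),\ q(y)=0}\Phi'(y)\,(y,n(Z)f')^{-\ell}.\]
The series converges locally uniformly. It is thus a holomorphic modular form of weight $\ell$ for any congruence subgroup that fixes $\Phi'$. The next statement is classical, and it follows quickly from what we have proved.

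\begin{proposition}\label{prop:hol} On each component of the tube domain, the Fourier coefficients of $\cF(Z,\Phi')$ lie in $\Qb\cdot\pi^\ell$.\end{proposition}
\begin{proof} Let $\Omega$ be the component of $\{\mu\in V''(\R):q(\mu)>0\}$ containing $\im Z$. Apply Lemma \ref{lem:unfold} with $U=V''$, $s=\ell$ and $F(y)=(y,n(Z)f')^{-\ell}$, so that $\cF(Z,\Phi')=\sum_\mu\cE_\mu$. We have
\[F(e')=1,\qquad F(\mu+be')=(b-(\mu,Z))^{-\ell},\qquad F(x^\sharp)=q(Z+x)^{-\ell}.\]
By the residue theorem, $A(\mu,0)=0$, while $A(\mu,1)$ is $\frac{(2\pi i)^\ell}{(\ell-1)!}e^{2\pi i(\mu,Z)}$ if $\mu$ lies on the boundary of $\Omega$ and is $0$ otherwise. To find $B$, take $y\in\Omega$ and integrate first over $y^\perp$, using \eqref{eqn:beta}:
\[\int_\Omega\rho_\kappa(q(\mu))e^{-2\pi(\mu,y)}\,d\mu=\int_0^\infty\rho_{\ell+1/2}(c^2/2)\,e^{-2\pi c\sqrt{2q(y)}}\,dc=\frac{(\ell-1)!}{(2\pi)^\ell}\,q(y)^{-\ell}.\]
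Both ends are holomorphic in $y\in\Omega+iV''(\R)$, so we may put $y=-i(Z+x)$. Fourier inversion then shows that $B(\mu)$ is $\frac{(2\pi)^\ell}{(\ell-1)!}\rho_\kappa(q(\mu))e^{2\pi i(\mu,Z)}$ for $\mu\in\Omega$, and is $0$ otherwise. Since $\zeta(\ell)\in\Q\cdot\pi^\ell$, Lemma \ref{lem:unfold} and Proposition \ref{prop:fte} show that each $\cE_\mu$ is an algebraic constant times $\pi^\ell e^{2\pi i(\mu,Z)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} The function $\varphi$ is a modular form by Lemma \ref{lem:modular}. Fix $g=g_fg_\infty$. By \eqref{eqn:cone}, the function $x\mapsto E_\ell(n(x)g,\Phi)$ is the series $\cE$ attached to
\[U=V',\qquad s=\ell+1,\qquad\Phi_g=\Phi\circ g_f^{-1},\qquad F=H\circ g_\infty^{-1}.\]
We insert \eqref{eqn:A1} and \eqref{eqn:B} into Lemma \ref{lem:unfold}, and note that $\pi^{-\ell}C_\ell=2^{\ell+1}\ell!$. The $\eta$-th Fourier coefficient of $\varphi$ vanishes if $q(\eta)<0$. For the other $\eta\neq0$ it is $a_\eta(g_f)\Wh_{2\pi\eta}(g_\infty)$, with
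\[a_\eta(g_f)=2^{\ell+1}\ell!\cdot\begin{cases}\rho_\kappa(q(\eta))J(\eta)&\text{if }q(\eta)>0,\\ i^\ell c(\eta)&\text{if }q(\eta)=0.\end{cases}\]
These numbers are algebraic by Proposition \ref{prop:fte} and Lemma \ref{lem:unfold}.

For the constant term, let $g_\infty=(t,m)$. Then $B(0)=0$ by \eqref{eqn:B}, and $F(e)=|t|^{\ell+1}X^\ell Y^\ell$. The complex conjugate of $z(m^{-1}y)$ is $z((m\epsilon)^{-1}y)$, so \eqref{eqn:A0} gives
\[A(y,0)=c_\ell\,|t|\left(z(m^{-1}y)^{-\ell}X^{2\ell}+z((m\epsilon)^{-1}y)^{-\ell}Y^{2\ell}\right).\]
By \eqref{eqn:tube}, $z(m^{-1}y)=\sqrt2\,j(m)\,(y,n(Z_m)f')$. Hence $\varphi_0$ has the stated form, with
\[\beta(g_f)=c(0)\,\frac{\zeta(\ell+1)}{\pi^\ell},\qquad\phi(g_f,m)=2^{-\ell/2}c_\ell\;j(m)^{-\ell}\,\pi^{-\ell}\cF(Z_m,\Phi'),\]
where $\Phi'=\widehat{\Phi_g}(0,\cdot,0)\in\cS(V')$. The claim about $\beta$ follows from Lemma \ref{lem:unfold}, and the claim about $\phi$ from Proposition \ref{prop:hol}. Finally, $a_\eta$ and $\beta$ depend on $g_f$ only through $\Phi_g$, so they are locally constant. \qed

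\end{document}
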